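\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\title{\bf Critical dimensions for self-similar blow-up in the $p$-harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study corotational backward self-similar solutions to the $p$-harmonic map heat flow
$$
u_t={\rm div}(|\nabla u|^{p-2}\nabla u)+|\nabla u|^pu
$$
from $\real^N$ into $S^N$. For $p\geq3/2$ we prove that they exist if and only if $p<N<N_*(p)$, where $N_*(p)=(2p^2-1)/(p-1)$ for $p<(3+\sqrt5)/2$ and $N_*(p)=p+2+2\sqrt p$ otherwise. The case $p=2$ is due to Fan and to Bizo\'n and Wasserman. Existence below $N_*(p)$ holds for every $p>1$. For $p$ close to one, however, \emph{the threshold is not optimal}: smooth self-similar blow-up occurs in every dimension $N\geq2$.
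\end{abstract}

\noindent{\bf Mathematics Subject Classification 2020:} 35B33, 35B44, 35C06, 35K92, 58E20.

\smallskip

\noindent{\bf Keywords and phrases:} $p$-harmonic map flow, finite time blow-up, self-similar solutions, critical dimensions, shooting method.

\section{Introduction}

The $p$-harmonic map heat flow
\begin{equation}\label{eq1}
u_t={\rm div}(|\nabla u|^{p-2}\nabla u)+|\nabla u|^pu,\qquad u(\cdot,t):\real^N\to S^N,
\end{equation}
with $p>1$ and $N\geq2$, is the gradient flow of $\frac1p\int|\nabla u|^p$ among maps with values in the unit sphere. Global weak solutions on compact domains were constructed in \cite{CHH,Mi}. The energy is supercritical when $N>p$, and a basic question is then how smooth solutions become singular.

For $p=2$, finite time blow-up goes back to \cite{CG,CD,CDY}, and Struwe's monotonicity formula \cite{St} links singularities of type I to backward self-similar solutions. Much less is known for $p\neq2$. Blow-up has been proved for $p=N=3$ in \cite{CCCL}, and for $N=2$, $1<p<2$ by Iagar and Moll \cite{IM}, who use a subsolution which is not self-similar.

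\medskip

\noindent\textbf{Backward self-similar solutions.} We look for solutions to \eqref{eq1} of the corotational form
\begin{equation}\label{SSS}
u(x,t)=U\left(\frac{x}{(T-t)^{1/p}}\right),\qquad U(y)=\left(\frac{y}{\xi}\sin f(\xi),\cos f(\xi)\right),\quad \xi=|y|.
\end{equation}
Then $|\nabla U|^2=(f')^2+(N-1)\xi^{-2}\sin^2f$, and the profile solves
\begin{equation}\label{SSODE}
\xi^{1-N}\left(\xi^{N-1}|\nabla U|^{p-2}f'\right)'-\frac{N-1}{\xi^2}|\nabla U|^{p-2}\sin f\cos f=\frac{\xi f'}{p}.
\end{equation}
By a \emph{shrinker} we mean a distributional solution $f\in C^1([0,\infty))$ to \eqref{SSODE} such that $f(0)=0$, $f\not\equiv0$ and $|\nabla U|$ is bounded. The last condition says that $u$ blows up at the type I rate $\|\nabla u(t)\|_\infty=c(T-t)^{-1/p}$. The definition allows degenerate profiles, such as those vanishing on an interval.

When $p=2$, Fan \cite{Fan} constructed infinitely many shrinkers for $3\leq N\leq6$; see \cite{Ga,BB,AKS} for extensions and stability results. Bizo\'n and Wasserman \cite{BW} proved that there are none for $N\geq7$. To our knowledge, both existence and nonexistence have remained open for $p\neq2$.

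Two critical dimensions arise from the \emph{equator map} $f\equiv\pi/2$. The stationary equation linearized at this map has solutions $|x|^{-s}$, where $s$ is a root of
\begin{equation}\label{chi}
\chi(s)=s^2-(N-p)s+N-1.
\end{equation}
For $N>p$, the roots are non-real exactly when
$$
N<N_{JL}(p):=p+2+2\sqrt p.
$$
This analogue of the Joseph--Lundgren exponent \cite{JL} is familiar from the elliptic theory \cite{BS,MM}. For $N\geq N_{JL}(p)$ the roots $\gamma_-\leq\gamma_+$ satisfy
\begin{equation}\label{roots}
(\gamma_--1)(\gamma_+-1)=p,\qquad 1<\gamma_-\leq1+\sqrt p\leq\frac{N-p}{2}.
\end{equation}
Consequently, $\gamma_->p$ if and only if $p<p_0:=(3+\sqrt5)/2$ and $\chi(p)>0$. The latter inequality reads
$$
N<N_L(p):=\frac{2p^2-1}{p-1}.
$$
The number $N_L(p)\geq N_{JL}(p)$ plays the role of the exponent found by Lepin \cite{Le} for the semilinear heat equation. We set
$$
N_*(p)=\begin{cases}N_L(p),&1<p<p_0,\\ N_{JL}(p),&p\geq p_0.\end{cases}
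$$
Thus, for $N>p$, the condition $N\geq N_*(p)$ means that the roots of \eqref{chi} are real and $\gamma_-\leq p$.

\medskip

\noindent\textbf{Main results.} Throughout the paper $N\geq2$ is an integer.

\begin{theorem}\label{th.1}
Let $p>1$.

\smallskip
(a) If $p<N<N_{JL}(p)$, then for every sufficiently large integer $k$ there is a shrinker with exactly $k$ critical points.

\smallskip
(b) If $N_{JL}(p)\leq N<N_*(p)$, there is an increasing shrinker.

\smallskip
(c) There is $p_*>1$ such that, for $1<p<p_*$, an increasing shrinker exists in every dimension $N\geq2$.

\smallskip
\noindent For all these shrinkers, $U$ is real analytic, $\nabla U$ never vanishes, $|y||\nabla U(y)|$ is bounded, $0<f<\pi$ on $(0,\infty)$, and $f$ has a limit as $\xi\to\infty$.
\end{theorem}

In particular, the corresponding solutions \eqref{SSS} are classical, satisfy $|\nabla u(x,t)|\leq c/|x|$, and blow up only at the origin.

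\begin{theorem}\label{th.2}
Let $p\geq3/2$. If $N\leq p$ or $N\geq N_*(p)$, there is no shrinker.
\end{theorem}

The two theorems settle the existence problem for all $p\geq3/2$, and for all $p>1$ when $N\leq7$. Explicitly, shrinkers exist
\begin{itemize}
\item for $2\leq N\leq6$, exactly when $1<p<N$;
\item for $N=7$, exactly when $p\in(1,3/2)\cup(2,7)$;
\item for $N\geq8$ and $p\geq3/2$, exactly when $N-2\sqrt{N-1}<p<N$.
\end{itemize}
Hence the conclusion of \cite{BW}, that there is no shrinker in any dimension $N\geq7$, holds \emph{if and only if $3/2\leq p\leq2$}. Theorem \ref{th.1}(c) shows that some lower bound on $p$ is needed in Theorem \ref{th.2}. Our $p_*$ is not explicit, and we do not decide the range $p_*\leq p<3/2$, $N\geq N_L(p)$.

In Section \ref{sec.syst} we convert \eqref{SSODE} into a three-dimensional autonomous system. Theorem \ref{th.1} is proved in Section \ref{sec.ex} by shooting along a two-dimensional unstable manifold whose extremal orbits lie in invariant planes. This technique was used by Iagar and S\'anchez \cite{IS} for $u_t=\Delta u^m+u^p$ beyond the Lepin exponent. Parts (a) and (b) count oscillations near the singular solution, as in \cite{Fan,Le}. In part (c) the linearization does not oscillate enough, and the missing oscillation comes from a nonlinear effect which appears when $N$ is large. Theorem \ref{th.2} is proved in Section \ref{sec.non} by barriers. For $p=2$ they reduce to the monotonicity of $\xi^3f'$ discovered in \cite{BW}.

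\section{A dynamical system. Analysis of its orbits}\label{sec.syst}

Let $\eta=\ln\xi$, with dots denoting derivatives in $\eta$, and put
\begin{gather*}
q=p-2,\qquad a=N-p,\qquad \lambda=N-1=a+p-1,\qquad z=e^{p\eta}/p,\\
S=\sin f,\quad C=\cos f,\quad V=\dot f,\quad W=\sqrt{V^2+\lambda S^2}=\xi|\nabla U|,\quad M=W^qV.
\end{gather*}
Equation \eqref{SSODE} becomes
\begin{equation}\label{eqM}
\dot M=-aM+\lambda W^qSC+zV.
\end{equation}
It is invariant under $f\mapsto-f$ and $f\mapsto f+\pi$. Where $W>0$, we set
$$
Z=zW^{-q},\qquad \tau=\frac{V^2}{W^2}\in[0,1],\qquad D=1+q\tau.
$$
The number $D$ lies between $1$ and $p-1$. Since $\partial M/\partial V=DW^q>0$, \eqref{eqM} is a regular analytic equation on $\{W>0\}$. The energy
\begin{equation}\label{energy}
H=MV-\frac{W^p}{p}=\frac{W^q}{p}\left((p-1)V^2-\lambda S^2\right)\quad\text{satisfies}\quad\dot H=(Z-a)W^qV^2.
\end{equation}
Where $V\neq0$, we also use
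$$
X=\frac{\lambda SC}{V},\qquad \nu=\frac{\dot M}{M}=Z-a+X.
$$
We have $\dot W/W=\tau(\dot V/V+X)$, $\nu=\dot V/V+q\dot W/W$ and
\begin{equation}\label{tauX}
\tau X^2=\lambda C^2(1-\tau).
\end{equation}
These relations give
\begin{equation}\label{ident}
\begin{aligned}
&D\dot V/V=\nu-q\tau X,&& D\dot W/W=\tau(\nu+X),\\
&D\dot Z=Z[pD-q\tau(\nu+X)],&& D\dot\tau=2\tau[(1-\tau)\nu-(p-1)\tau X],\\
&D\dot X=-\lambda D+\lambda C^2(p+q\tau)-X\nu.
\end{aligned}
\end{equation}
Finally, while $0<f<\pi$, let $Q=V/S$. Then $\tau=Q^2/(Q^2+\lambda)$, $X=\lambda C/Q$, and
\begin{equation}\label{syst}
\left\{\begin{aligned}
\dot C&=-(1-C^2)Q,\\
D\dot Q&=(Z-a)Q+C\left(\lambda-(p-1)Q^2\right),\\
\dot Z&=Z\left[p-q\,\frac{2\lambda CQ+(Z-a)Q^2}{(p-1)Q^2+\lambda}\right].
\end{aligned}\right.
\end{equation}
The planes $\{C=\pm1\}$ and $\{Z=0\}$ are invariant. So is the $Z$-axis, which represents the equator map. Along every orbit,
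\begin{equation}\label{eqY}
Y:=Z(Q^2+\lambda)^{q/2}\quad\text{satisfies}\quad\dot Y=(p-qCQ)Y.
\end{equation}
We assume $N>p$, that is $a>0$, in Sections \ref{sub.loc}, \ref{sub.inf} and \ref{sec.ex}.

\subsection{Local analysis}\label{sub.loc}

The relevant critical points of \eqref{syst} are $P_0=(1,1,0)$ and $P_1=(0,0,0)$.

\begin{lemma}[Local analysis near $P_0$]\label{lem.P0}
The unstable manifold of $P_0$ contains a continuous family of orbits $(l_\alpha)_{\alpha>0}$, where $l_\alpha$ corresponds to a solution of \eqref{SSODE} with $f(0)=0$, $f'(0)=\alpha$ and $U$ analytic near the origin. Up to translations in $\eta$, $l_\alpha$ converges as $\alpha\to0$ to an orbit $l_0\subset\{C=1,Z>0\}$, and as $\alpha\to\infty$ to an orbit $l_\infty\subset\{Z=0,C<1\}$.
\end{lemma}

\begin{proof}
At the linear level both $1-C$ and $Z$ solve $\dot w=2w$, and the third eigenvalue is $-N$. The flow on the analytic two-dimensional unstable manifold has linear part $2\,{\rm Id}$, which is non-resonant. By Poincar\'e's linearization theorem \cite[Chapter 5]{Ar}, it is analytically conjugate to its linear part. Thus its orbits are $\Gamma(c_1e^{2\eta},c_2e^{2\eta})$, where $\Gamma(w_1,w_2)$ is analytic near the origin, with $1-C=w_1+O(|w|^2)$ and $Z=w_2+O(|w|^2)$. Define
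\begin{equation}\label{param}
l_\alpha(\eta)=\Gamma\left(\tfrac12\alpha^2e^{2\eta},\ \tfrac1p(N\alpha^2)^{-q/2}e^{2\eta}\right)
\end{equation}
near $\eta=-\infty$, and continue it by the flow.

Then $f=\arccos C\sim\alpha\xi$ and $\dot f=SQ$. By \eqref{eqY}, the function $ZW^q=YS^q$ has logarithmic derivative $p$. It is asymptotic to $z$, hence equal to $z$, so that $f$ solves \eqref{eqM}. The logarithmic derivative of $\tan(f/2)$ is $Q$, an analytic function of $\xi^2$ equal to $1$ at $0$. Hence $\tan(f/2)=\xi g(\xi^2)$ with $g$ analytic, and $U$ is analytic.

The ratio of the two arguments in \eqref{param} is a constant multiple of $\alpha^p$. This gives the limits $l_0=\Gamma(0,e^{2\eta})$ and $l_\infty=\Gamma(e^{2\eta},0)$. On $l_\infty$ we have $Z=O(e^{4\eta})$ and $\dot Z=(2+o(1))Z$ as $\eta\to-\infty$, which forces $Z\equiv0$. In the same way $C\equiv1$ on $l_0$.
\end{proof}

These orbits never meet the $Z$-axis, and $D\dot Q=\lambda C$ when $Q=0$. Therefore \emph{the zeros of $Q$ are simple, and $X$ tends to $-\infty$ just before such a zero and to $+\infty$ just after it}. In particular, $Q>0$ up to and including the first zero of $C$. We denote by $\cN(\alpha)$ the number of zeros of $Q$ on $l_\alpha$. It is a lower semicontinuous function of $\alpha$.

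\begin{lemma}[The orbit $l_\infty$]\label{lem.linf}
The orbit $l_\infty$ converges to $P_1$. Where $Q\neq0$, it satisfies $D\dot X=-\chi(X)+o(1)$ as $\eta\to\infty$.
\end{lemma}

\begin{proof}
In the present variables,
$$
pH=(1-C^2)^{p/2}(Q^2+\lambda)^{q/2}\left((p-1)Q^2-\lambda\right),
$$
and \eqref{energy} extends by continuity to $\{Z=0\}$. Along $l_\infty$ the energy decreases from $0$. The sets $\{H\leq-h\}$, $h>0$, are compact in $(-1,1)\times\real$, so LaSalle's principle gives convergence to $P_1$. The second claim follows from \eqref{ident}.
\end{proof}

\subsection{Analysis at infinity}\label{sub.inf}

Fix $Q_*$ so large that $(p-1)Q^2/4\geq aQ+\lambda$ for $Q\geq Q_*$, and let
$$
\Omega=\{CQ<0,\ |C|>1/2,\ |Q|>Q_*\}.
$$
We call $l_\alpha$ \emph{global} if it is defined for all $\eta\in\real$.

\begin{lemma}\label{lem.exit}
The orbit $l_\alpha$ fails to be global if and only if it enters $\Omega$. In that case $\cN$ is finite and constant near $\alpha$.
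\end{lemma}

\begin{proof}
In $\Omega$, $|C|$ increases and $D\frac{d}{d\eta}|Q|\geq(p-1)Q^2/4$. So $\Omega$ is positively invariant, and in it $Q$ blows up without vanishing again. Since $\Omega$ is open and zeros are simple, $\cN$ is locally constant.

Conversely, suppose that $l_\alpha$ ends at $\eta_+<\infty$. By \eqref{eqM},
$$
\frac{d}{d\eta}(M-zf)=-aM+\lambda W^qSC-pzf.
$$
As $W^q|S|\leq W^{p-1}\leq c(1+|M|)$, Gronwall's lemma bounds $M$, and hence $V$, near $\eta_+$. Thus $f$ has a limit at $\eta_+$, which must be $0$ or $\pi$. Then $\ln S\to-\infty$ in finite time, so its derivative $CQ$ is unbounded below, while $|C|\to1$. The orbit therefore enters $\Omega$.
\end{proof}

\begin{lemma}\label{lem.late}
There are $K>0$ and $\eta_*$, depending only on $p$ and $N$, with the following property. If $Q\neq0$ and $X>-K$ at some point $\eta_0\geq\eta_*$ of $l_\alpha$, then $Q$ has no zero after $\eta_0$ and $l_\alpha$ is not global.
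\end{lemma}

\begin{proof}
Choose $K<\lambda/(2Q_*)$ with $K(a+K)\leq(p-1)\lambda/4$, and let $\delta=(p-1)/(4p)$. At $X=-K$,
$$
D\dot X=-\lambda DS^2+(p-1)\lambda C^2+K(Z-a-K).
$$
This is positive if $S^2\leq\delta$. If $S^2\geq\delta$, then $\lambda\delta\leq W^2\leq\lambda+\lambda^2/K^2$, so $Z\geq cz$, and the expression is positive for $\eta\geq\eta_*$ with $\eta_*$ large. Hence $X>-K$ persists, and $Q$ cannot vanish.

Suppose that the orbit is global. Then $f$ converges monotonically. If the limit is $0$ or $\pi$, then eventually $CQ<0$, $|C|>1/2$ and $|Q|>\lambda|C|/K>Q_*$, contrary to Lemma \ref{lem.exit}. Otherwise $S$ stays away from zero. At late times with $|V|\leq1$ we then have $\nu\geq cz-a-K>0$, while $|V|\geq1$ implies $|M|\geq c>0$. So $|M|$, and with it $|V|$, stays away from zero. This contradicts the convergence of $f$.
\end{proof}

\begin{lemma}[Shooting]\label{lem.shoot}
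The number $\cN(\alpha)$ is finite for every $\alpha>0$. If $\cN(\alpha_1)\leq k<\cN(\alpha_2)$ for some $\alpha_1,\alpha_2>0$, there is a shrinker with exactly $k$ critical points and with the properties listed at the end of Theorem \ref{th.1}.
\end{lemma}

\begin{proof}
Since $X>0$ just after a zero of $Q$, Lemma \ref{lem.late} allows at most one zero in $[\eta_*,\infty)$. Hence $\cN$ is finite.

Let $\alpha\in(0,\infty)$ be a boundary point of the open set $\{\cN>k\}$, so that $\cN(\alpha)\leq k$. By Lemma \ref{lem.exit}, $l_\alpha$ is global. By Lemma \ref{lem.late}, $Q\neq0$ and $X\leq-K$ on $[\eta_*,\infty)$. Nearby orbits have exactly $\cN(\alpha)$ zeros in $(-\infty,\eta_*]$ and at most one more, so $\cN(\alpha)=k$. On $[\eta_*,\infty)$ the profile is monotone and $|V|\leq\lambda/K$. Thus $W=\xi|\nabla U|$ is bounded. The other properties follow from $0<f<\pi$ and Lemma \ref{lem.P0}.
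\end{proof}

\subsection{A preparatory identity}

Given constants $\theta$, $\kappa\geq0$ and $\beta\geq1$, put $b=a-\theta$. Where $V\neq0$, define
\begin{equation}\label{defE}
E=\nu+\theta-\kappa\tau+(\beta-1)X=Z-b-\kappa\tau+\beta X.
\end{equation}
Then $Z=\hat Z+E$ and $\nu=\hat\nu+E$, where
$$
\hat Z=b+\kappa\tau-\beta X,\qquad\hat\nu=\kappa\tau-\theta-(\beta-1)X.
$$
Substituting in \eqref{ident} yields
\begin{equation}\label{eqE}
D\dot E=F+\Lambda E,
\end{equation}
with
\begin{equation}\label{defF}
\begin{split}
F={}&\hat Z\left[pD-q\tau(\hat\nu+X)\right]+\beta\left[-\lambda D+\lambda C^2(p+q\tau)-X\hat\nu\right]\\
&-2\kappa\tau\left[(1-\tau)\hat\nu-(p-1)\tau X\right],\\
\Lambda={}&pD-q\tau(\hat Z+\hat\nu+X+E)-\beta X-2\kappa\tau(1-\tau).
\end{split}
\end{equation}
For $\beta=1$ and $\kappa=0$ the first expression reduces to
\begin{equation}\label{F1}
F=-\chi(\theta)+(p-\theta)\hat Z+q\tau\left[\hat Z(p+\theta-X)-\lambda\right]+\lambda C^2(p+q\tau).
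\end{equation}

\section{Proof of Theorem \ref{th.1}}\label{sec.ex}

We first examine the two ends of the family $(l_\alpha)$.

\begin{lemma}\label{lem.large}
If $N<N_{JL}(p)$, then $\cN(\alpha)\to\infty$ as $\alpha\to\infty$. If $N_{JL}(p)\leq N<N_*(p)$, then $\cN(\alpha)\geq1$ for large $\alpha$.
\end{lemma}

\begin{proof}
In the first case $\chi(X)\geq c(1+X^2)$. By Lemma \ref{lem.linf}, $X$ cannot stay finite on a half-line $[\eta_0,\infty)$ along $l_\infty$. So $Q$ has infinitely many simple zeros on $l_\infty$, and the claim follows by continuity.

In the second case $p<\gamma_-$. By continuity again, we may assume that $Q>0$ on $l_\infty$. Take $\theta=p$, $\beta=1$, $\kappa=0$. Then $E=\nu+p$, $b=a-p>\gamma_+$ and $\chi(b)=\chi(p)>0$. On $l_\infty$, the inequality $E\geq0$ means $X\geq b$, and implies $D\dot X\leq-\chi(p)+o(1)$. Hence $E<0$ at arbitrarily late times. For large $\alpha$, the orbit $l_\alpha$ therefore has a point $\eta_0$ at which $E<0$, $Q>0$, and $\delta_1:=|C|+Q$ is as small as we wish.

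When $E\leq0$, we have $|E|\leq b+|X|$ because $Z\geq0$. By \eqref{tauX} and \eqref{eqE}--\eqref{F1},
$$
D\dot E=-\chi(p)+(p-X)E+O(C^2+Q^2)<(p-X)E
$$
whenever $E\leq0$, $Q>0$ and $|C|+Q\leq\delta$, for a fixed small $\delta$. In this region $E$ remains negative, so $\dot M<-pM$. Since $M$ is comparable to $Q$ there, we get $Q\leq c\delta_1e^{-p(\eta-\eta_0)}$, and then $|C|\leq c'\delta_1$. For small $\delta_1$, the orbit thus stays in the region as long as $Q>0$.

If $Q$ never vanished, the orbit would be global with $Z\to\infty$. Eventually $p-X=p+Z-b-E\geq-E$, so that $D\dot E<-E^2$. Then $E$ would blow up in finite time, a contradiction.
\end{proof}

\begin{lemma}\label{lem.small}
Assume that $p<2$, or that $p\geq2$ and $q^2\lambda<p^2(p-1)$. Then $\cN(\alpha)=0$ for small $\alpha$.
\end{lemma}

\begin{proof}
If $p<2$, then by \eqref{param}, $l_\alpha\to P_0$ as $\alpha\to0$, uniformly on every half-line $(-\infty,\eta_0]$. So $Q>0$ and $X>0$ on $(-\infty,\eta_*]$, and Lemma \ref{lem.late} applies.

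Let $p\geq2$ and $\bar Q=\sqrt{\lambda/(p-1)}>1$, so that $p-q\bar Q>0$. At $Z=a$,
$$
\frac{\dot Z}{Z}=p-\frac{2q\lambda CQ}{(p-1)Q^2+\lambda}\geq p-q\bar Q>0,
$$
and at $Q=\bar Q$ we have $D\dot Q=(Z-a)\bar Q$. Hence the open set $\mathcal R=\{Q>\bar Q,\ Z>a\}$ is positively invariant.

On $l_0$ we have $Q>0$. If $Q<\bar Q$ throughout, then \eqref{eqY} shows that $l_0$ is global and $Z\to\infty$. This gives $\dot Q/Q\to\infty$, which is absurd. At the first time when $Q=\bar Q$ we have $\dot Q\geq0$, so $Z\geq a$; if $Z=a$, then $\dot Z>0$ and $\ddot Q>0$. In both cases $l_0$ enters $\mathcal R$. For small $\alpha$, so does $l_\alpha$, with no earlier zero of $Q$.
\end{proof}

The next two lemmas give the additional oscillation needed for part (c). We will use the identities
$$
\dot X=-\lambda S^2-X\frac{\dot Q}{Q},\qquad D\frac{\dot Q}{Q}=Z-a+X\left(1-\frac{(p-1)Q^2}{\lambda}\right).
$$
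For $1<p<2$ they imply
\begin{equation}\label{ricc}
\dot X\leq-\tfrac12(\lambda+X^2)\quad\text{if}\quad S^2\geq\tfrac12,\quad 0<Q^2\leq\tfrac\lambda2,\quad X(Z-a)\geq0.
\end{equation}
Under \eqref{ricc}, $X$ cannot remain finite and of one sign on an interval longer than $\pi/\sqrt\lambda$.

\begin{lemma}\label{lem.fast}
There is $N_0$ such that the following holds for $N\geq N_0$ and $1<p<2$. Suppose that an orbit of \eqref{syst} with $Z>0$ satisfies
$$
C(\eta_0)=0,\qquad0<Q(\eta_0)\leq\lambda^{1/4},\qquad|Z(\eta_0)-a|\geq100\sqrt\lambda.
$$
Then $Q$ has a zero after $\eta_0$ if $Z(\eta_0)<a$, and before $\eta_0$ if $Z(\eta_0)>a$.
\end{lemma}

\begin{proof}
Let $J$ be the maximal interval issuing from $\eta_0$ in the stated direction, of length at most $4/\sqrt\lambda$, on which $0<Q<2\lambda^{1/4}$. On $J$ we have $|C|\leq8\lambda^{-1/4}$ and $|CQ|\leq16$. By \eqref{eqY}, $|\ln(Z/Z(\eta_0))|\leq74/\sqrt\lambda$. Since $\lambda-1<a<\lambda$, the difference $Z-a$ keeps its sign on $J$ when $\lambda$ is large. This is also the sign of $X$, and hence of $\dot Q$. So $Q$ decreases as we move away from $\eta_0$, and \eqref{ricc} gives $|J|\leq\pi/\sqrt\lambda$. Therefore $J$ ends at a zero of $Q$.
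\end{proof}

\begin{lemma}\label{lem.osc}
There are $\varepsilon\in(0,1)$, $p_1\in(1,2)$ and $N_1\geq N_0$ with the following property. If $1<p<p_1$ and $N\geq N_1$, then $Q$ has a zero on every orbit of \eqref{syst} with $Z>0$ that crosses $\{C=0\}$ with $Q=\varepsilon\lambda^{1/4}$.
\end{lemma}

\begin{proof}
Let $\eta_0$ be the crossing time, and rescale by
$$
s=\sqrt\lambda\,(\eta-\eta_0),\qquad C=-\lambda^{-1/4}G,\qquad Q=\lambda^{1/4}v,\qquad Z=a+\sqrt\lambda\,A.
$$
By Lemma \ref{lem.fast}, we may assume $|A(0)|\leq100$. As $(p,N)\to(1,\infty)$, the rescaled vector field converges locally uniformly to that of
\begin{equation}\label{limit}
G'=v,\qquad v'=Av-G,\qquad A'=1+Av^2-2Gv,
\end{equation}
and the data are $G(0)=0$, $v(0)=\varepsilon$. The first zero of $v$ in either direction is simple, since $v'=-G\neq0$ there. By compactness, it suffices to find $\varepsilon$ such that $v$ has a zero for every solution of \eqref{limit} with these data and $|A(0)|\leq100$.

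The system \eqref{limit} has the first integral
$$
A=A(0)+s+\tfrac12(v^2-\varepsilon^2-G^2),
$$
and $\Phi=v'-v^3$ satisfies
\begin{equation}\label{Phi}
\Phi'=(A-v^2)\Phi-v^5.
\end{equation}
Follow the solution forward if $\Phi(0)\leq0$, and backward otherwise. Write $\sigma=|s|$ and $L=1/(4\varepsilon)$, and suppose that $v$ has no zero for $\sigma\leq L$.

By \eqref{Phi}, $\Phi<0$ in the forward case and $\Phi>0$ in the backward case. In both cases
\begin{equation}\label{vdec}
\frac{dv}{d\sigma}\leq v^3-|\Phi|.
\end{equation}
For small $\varepsilon$, the solution therefore exists up to $\sigma=L$, with $v\leq2\varepsilon$, $|G|\leq1/2$ and $|A-v^2-s|\leq101$. Hence
$$
\frac{d|\Phi|}{d\sigma}\geq(\sigma-101)|\Phi|+v^5.
$$
If $v\geq\varepsilon/2$ for $\sigma\leq1$, this gives $|\Phi|\geq c\varepsilon^5$ at $\sigma=1$, with an absolute constant $c>0$. Otherwise $|v'|\geq\varepsilon/2$, and so $|\Phi|\geq\varepsilon/4$, at some $\sigma\leq1$, and the same bound follows. Thus
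$$
|\Phi|\geq c\varepsilon^5e^{\sigma^2/2-101\sigma},\qquad1\leq\sigma\leq L.
$$
For small $\varepsilon$ the right-hand side exceeds $1$ on $[L-1,L]$. By \eqref{vdec}, $v$ then drops by more than $1/2$ on that interval, contradicting $0<v\leq2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}]
\textbf{Proof of Part (a).} Apply Lemmas \ref{lem.large} and \ref{lem.shoot} with any $k\geq\cN(1)$.

\medskip

\noindent\textbf{Proof of Part (b).} If $p\geq2$, then $p<p_0<3$ and $N<N_L(p)<8$. Hence $q^2\lambda\leq6q<p^2(p-1)$, and Lemma \ref{lem.small} applies in all cases. Lemmas \ref{lem.large} and \ref{lem.shoot} now give a shrinker without critical points. The same argument gives an increasing shrinker whenever $p<2$ and $N<N_*(p)$.

\medskip

\noindent\textbf{Proof of Part (c).} Since $N_*(p)\to\infty$ as $p\to1$, we can choose $p_*\in(1,p_1]$ such that $N_*(p)>N_1$ for $1<p<p_*$. By the last remark, only $N\geq N_1$ remains. By Lemmas \ref{lem.small} and \ref{lem.shoot}, it is enough to exclude $\cN\equiv0$. Assume then that $Q>0$ on all the orbits $l_\alpha$.

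By Lemmas \ref{lem.exit} and \ref{lem.late}, $l_\alpha$ cannot remain in $\{C>0\}$. It crosses $\{C=0\}$ transversally at a time $\eta_0(\alpha)$. The value $Q_0(\alpha)$ of $Q$ at that time is continuous in $\alpha$.

As $\alpha\to0$ we have $\eta_0(\alpha)\to\infty$ by \eqref{param}. At the crossing $W\geq1$, so $Z\geq z\to\infty$. Lemma \ref{lem.fast} then forces $Q_0(\alpha)>\lambda^{1/4}$ for small $\alpha$.

Next we show that $Q_0(\alpha)\to0$ as $\alpha\to\infty$. Our assumption implies $Q>0$ on $l_\infty$, so that $C$ decreases to $0$ on this orbit. For large $\alpha$, $l_\alpha$ thus comes arbitrarily close to $P_1$ before $\eta_0(\alpha)$. The energy $H$ has a strict local minimum at $C=Q=0$ and does not increase while $Z\leq a$. Hence $(C,Q)$ stays arbitrarily small until $Z=zW^{-q}$ reaches $a$, which takes finite time. By continuous dependence near the $Z$-axis, $(C,Q)$ remains small, with $Z\geq a$, for a further time $4/\sqrt\lambda$. By \eqref{ricc}, $C$ has vanished by the end of this time. This proves the claim.

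It follows that $Q_0(\alpha)=\varepsilon\lambda^{1/4}$ for some $\alpha$. Lemma \ref{lem.osc} gives a zero of $Q$ on $l_\alpha$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th.2}}\label{sec.non}

In this section $f$ is an arbitrary shrinker, with no restriction on its range. By \eqref{eqM}, $M\in C^1(\real)$. The boundedness of $\nabla U$ gives
\begin{equation}\label{growth}
W\leq ce^{\eta},\qquad|M|\leq ce^{(p-1)\eta},\qquad\text{and, if }p\geq2,\quad Z\geq c'e^{2\eta}.
\end{equation}
In particular, $\nu=\dot M/M$ cannot tend to $+\infty$ as $\eta\to\infty$.

\begin{lemma}\label{lem.escape}
Let $E$ be given by \eqref{defE}, and assume that $F\geq0$ whenever $X$ is sufficiently negative. Then it is impossible that $V\neq0$ and $E>0$ for all large $\eta$, with $Z\to\infty$.
\end{lemma}

\begin{proof}
Suppose otherwise, and fix $L>0$. At times when $E\leq L$, \eqref{defE} shows that $X\to-\infty$ as $\eta\to\infty$. Then $\tau|X|\to0$ by \eqref{tauX}, so $\Lambda=\beta|X|+O(1)$. By \eqref{eqE}, $\dot E\geq E$ at all such late times. Hence $E>L$ eventually, that is, $E\to\infty$. Now $\nu\geq E-\theta$ when $X\leq0$, and $\nu\geq Z-a$ when $X\geq0$. So $\nu\to\infty$, contrary to \eqref{growth}.
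\end{proof}

The two following lemmas provide the barriers.

\begin{lemma}\label{lem.bar1}
Let $p>2$ and $N\geq N_*(p)$. Take $\theta=\gamma_-$ and $\kappa=0$, and let $\tau>0$.

\smallskip
(i) For $\beta=1$, we have $F>0$ when $X\leq0$.

\smallskip
(ii) There is $\beta\in\{1,2\}$ such that $F>0$ whenever $X\geq0$ and $\hat Z>0$.
\end{lemma}

\begin{proof}
Here $\theta\leq p$, $b=\gamma_+\geq a/2$ and $\lambda=\theta b$. By \eqref{tauX},
$$
\lambda C^2(p+q\tau)=\tau X^2(p+q)+\lambda C^2\left[2(p-1)\tau-q(1-\tau)\right].
$$
We will only need the simpler bound $\lambda C^2(p+q\tau)\geq p\tau X^2$. For $\beta=1$, the bracket in \eqref{F1} equals $p\hat Z-aX+X^2$. So, when $\hat Z=b-X>0$,
$$
F\geq\tau\Psi(X),\qquad\Psi(X)=2(p-1)X^2-qaX+qp(b-X).
$$
This proves (i).

For $\beta=2$, $X\geq0$ and $\hat Z=b-2X>0$, \eqref{defF} gives
\begin{align*}
F&=\hat Z(pD+q\tau\theta)-2\lambda D+2\lambda C^2(p+q\tau)+2\theta X+2X^2\\
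&\geq D\left(p\hat Z-2\lambda+2X^2\right)\geq D\left(pb-2\lambda-p^2/2\right).
\end{align*}
This proves (ii) if $pb-2\lambda>p^2/2$.

Otherwise, since $pb-2\lambda=qa-p\theta-2p+2$, we have $qa\leq p^2/2+p\theta+2p-2$. We claim that
\begin{equation}\label{qa}
qa<p(p+2).
\end{equation}
If $\theta\leq2$, this follows from $p^2/2+4p-2<p(p+2)$. If $\theta>2$, then \eqref{roots} gives $a=2+(\theta-1)+p/(\theta-1)<p+3$, and \eqref{qa} follows again.

We now take $\beta=1$ and check that $\Psi>0$ on $[0,b)$. For $X\geq a/2$ we have $\Psi\geq aX>0$. For $X<a/2$, using $b\geq a/2$,
$$
\Psi(X)\geq2(p-1)X^2-qpX+qa(p/2-X).
$$
The right-hand side is affine in $a$, and $2X<a<p(p+2)/q$. Its values at the two endpoints are $2X^2\geq0$ and
$$
2(p-1)X^2-2p^2X+p^2(p+2)/2.
$$
The latter has discriminant $4p^2(2-p)<0$, so it is positive. Hence $\Psi(X)>0$.
\end{proof}

\begin{lemma}\label{lem.bar2}
Let $3/2\leq p\leq2$ and $N\geq7$. Put $r=2-p$, $\theta=p$, $b=N-2p$, $\rho=rb$, and
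$$
(\beta,\kappa)=(1,rN)\ \text{ if }\rho<14,\qquad(\beta,\kappa)=(4/3,\rho/3)\ \text{ if }\rho\geq14.
$$
Then $F\geq0$ wherever $V\neq0$.
\end{lemma}

\begin{proof}
By continuity we may assume $0<\tau<1$. Eliminating $C^2$ by \eqref{tauX}, we get $F=F_2X^2+F_1X+F_0$. With $\mu=pb-\beta\lambda$, the coefficients are
\begin{align*}
F_2&=\beta\left[\beta-1+\frac{\tau(p-r\tau)}{1-\tau}-r(2-\beta)\tau\right],\\
F_1&=\tau\left[(2-\beta)(\rho-\kappa)+2\beta pr\right]+2\kappa\tau^2\left[2-\beta(1+r)\right],\\
F_0&=\mu(1-r\tau)+p\tau(3\kappa-\rho)+\kappa\tau^2\left[\rho-2p(1+r)-2\kappa\right]+(2+r)\kappa^2\tau^3.
\end{align*}
In both cases below $F_2>0$, and we show that $R:=F_0-F_1^2/(4F_2)\geq0$. We use $0\leq r\leq1/2$, $2pr\leq3/2$ and $2p(1+r)\leq9/2$.

\medskip

\noindent\textbf{Case 1. $\rho<14$.} Here $\kappa=\rho+2pr<16$ and $\mu=(1-r)N-7+8r-2r^2$. Thus
$$
\mu\geq r(1-2r)\geq0,\qquad\mu-\left(\kappa-\tfrac72\right)=(1-2r)\left(N-\tfrac72+r\right)\geq0.
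$$
Moreover $F_2=2(1-r)\tau/(1-\tau)$ and $F_1=2(1-r)\kappa\tau^2$, so that
$$
R=\mu(1-r\tau)+2p\kappa\tau(1-\tau)+2r\tau(p-\kappa\tau)^2+\kappa^2\tau^2\left[\tau-1+\tfrac{1-r}{2}\tau(1+\tau)\right].
$$
Setting $B=1-5\tau/4-\tau^2/4$, we obtain
$$
R\geq g(\kappa):=\left(\kappa-\tfrac72\right)_+\left(1-\tfrac\tau2\right)+3\kappa\tau(1-\tau)-\kappa^2\tau^2B.
$$
We may assume $B>0$, so $\tau<4/5$. If $\kappa\leq7/2$, then $\kappa\tau<3$ and $B\leq1-\tau$, whence $g(\kappa)\geq0$. On $[7/2,16]$ the function $g$ is concave. It remains to note that, with $h=\tau-1/2\geq-1/2$,
$$
g(16)=\tfrac{11}8+\tfrac{39}4h+h^2(272+448h+64h^2)\geq\tfrac{11}8+\tfrac{39}4h+64h^2>0.
$$

\noindent\textbf{Case 2. $\rho\geq14$.} Now $\kappa\geq14/3$ and $\mu-(\kappa-\frac83)=\frac23(1-2r)(b-2)\geq0$, so $\mu\geq2$. We have
$$
F_2=\frac49\,\frac{1+5(1-r)\tau-r\tau^2}{1-\tau},\qquad F_1=\frac43\tau\left[\kappa+2pr+(1-2r)\kappa\tau\right].
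$$
Since $(1+(1-2r)\tau)^2\leq1+5(1-r)\tau-r\tau^2$, it follows that
$$
\frac{F_1^2}{4F_2}\leq\tau^2(1-\tau)\left(\kappa+\tfrac32\right)^2.
$$
With $k=\kappa+1/2>5$, this gives
\begin{align*}
R&\geq2-\tau+\tau^2\left[\kappa^2-\tfrac92\kappa+2\kappa^2\tau-(1-\tau)\left(\kappa+\tfrac32\right)^2\right]\\
&\geq2-\tau+\tau^2\left(3k^2\tau-\tfrac{15}2k\right).
\end{align*}
The last term is nonnegative for $\tau\geq1/2$. For $\tau\leq1/2$ it is at least $-125/(18k)>-3/2$. In both cases $R>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.2}]
Suppose that a shrinker $f$ exists. Then $V\neq0$ at some point $\eta_0$.

\medskip

\noindent\textbf{Case 1. $N\leq p$.} Here $p\geq2$ and $a\leq0$. Consider the component of $\{W>0\}$ containing $\eta_0$. At its left end, finite or not, $W\to0$ and so $H\to0$. By \eqref{energy}, $H\geq H(\eta_0)>0$ after $\eta_0$. The component is thus unbounded to the right, and $(p-1)V^2>\lambda S^2$ for $\eta\geq\eta_0$. So $X$ is bounded there. By \eqref{growth}, $\nu=Z-a+X\to\infty$, which is impossible.

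\medskip

\noindent\textbf{Case 2. $p>2$ and $N\geq N_*(p)$.} Take $\theta=\gamma_-$ and $\kappa=0$, and write $E_\beta$ for the function \eqref{defE}. With $\beta$ from Lemma \ref{lem.bar1}(ii), set
$$
\tilde E=\max\{E_1,E_\beta\}=\nu+\theta+(\beta-1)X_+.
$$
Let $I$ be the component of $\{V\neq0\}$ containing $\eta_0$. At a zero of either $E_1$ or $E_\beta$, the corresponding $\hat Z$ equals $Z>0$. By \eqref{eqE} and Lemma \ref{lem.bar1}, $\tilde E$ passes strictly from negative to positive values at each of its zeros in $I$.

If $\tilde E\leq0$ somewhere in $I$, then $\tilde E<0$, and hence $\nu<0$, at all earlier points of $I$. So $|M|$ is decreasing there. This is impossible, because $M\to0$ at the left end of $I$, finite or not. Therefore $\tilde E>0$ on $I$.

It follows that $\nu>-\theta>-a$ when $X\leq0$, while $\nu>-a$ holds trivially when $X>0$. Hence $M$ cannot vanish at a finite right end, and $I$ is unbounded to the right. By \eqref{growth}, $Z\to\infty$. Finally, $E_1=\tilde E>0$ when $X\leq0$, and $E_1>Z-b>0$ when $X>0$ and $\eta$ is large. In view of Lemma \ref{lem.bar1}(i), this contradicts Lemma \ref{lem.escape}.

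\medskip

\noindent\textbf{Case 3. $3/2\leq p\leq2$ and $N\geq N_*(p)$.} Since $N_L\geq4+2\sqrt2$, we have $N\geq7$. Take the parameters of Lemma \ref{lem.bar2}. The function $Z=zW^r$ is locally bounded, and \eqref{tauX}--\eqref{ident} give $|\dot W|\leq2W(|Z-a|+2\sqrt\lambda)$. Hence $W>0$ on $\real$.

At a zero of $V$ we thus have $S\neq0$. Also $C\neq0$ there, since otherwise $f$ would be constant by uniqueness. By \eqref{eqM}, $X$ and $E$ tend to $-\infty$ just before such a zero and to $+\infty$ just after it.

\smallskip

\emph{Step 1: $E>0$ somewhere.} This is clear if $V$ has a zero. Otherwise we may assume $V>0$. As $\eta\to-\infty$, we then have $Q>0$, $C\to1$ and $Z\to0$, so
$$
D\dot Q=-(Q-1)\left((p-1)Q+\lambda\right)+o(1)(1+Q^2).
$$
If $\limsup_{\eta\to-\infty}Q>1$, then $Q$ would blow up at a finite time in the backward direction. Hence $X\geq\lambda-o(1)$ and $\tau\leq1/N+o(1)$. As $\kappa\leq rN$, we get $E\geq\lambda-b-r-o(1)=3(p-1)-o(1)>0$.

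By \eqref{eqE} and Lemma \ref{lem.bar2}, $E$ stays positive as long as $V\neq0$, and this in turn prevents a zero of $V$. So we may assume that $V>0$ and $E>0$ for all large $\eta$.

\smallskip

\emph{Step 2: $Z\to\infty$.} This is obvious if $r=0$, or if $f$ has a finite limit outside $\pi\mathbb Z$. Let $r>0$.

Suppose that $f\to\infty$. When $V\geq1$, we have $Z\geq z$ and $|X|\leq\lambda$, so $\dot V>0$ at late times by \eqref{ident}. When $f\in[\pi/4,\pi/2]+\pi\mathbb Z$, we have $X\geq0$ and $W\geq1$, so $dV/df=\dot V/V\geq z-a$ at late times. Thus $V$ exceeds $1$ during a late passage through such an interval, and stays above $1$ afterwards. Then $Z\geq z\to\infty$.

In the remaining case $f$ increases to a multiple of $\pi$, which we may take to be $\pi$. For large $\eta$ we have $Q>0$, $C<0$ and $X<0$. With $w=|C|Q$, the inequality $E>0$ gives
$$
D\frac{\dot Q}{Q}=\nu+(p-1)w>-p+\kappa\tau+(p-1)w.
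$$
Let $\delta=\kappa/(2N)\in(0,1)$. If $w\geq p/(p-1)-\delta$, then $Q\geq1$ and $\tau\geq1/N$, so the right-hand side is at least $\delta$. Since $|C|$ increases, this lower bound on $w$ would persist, and $Q$ would grow and then blow up in finite time. That is impossible because $S>0$. Hence $w<p/(p-1)-\delta$ for all large $\eta$. As $r\leq p-1$, \eqref{eqY} yields $\dot Y/Y=p-rw\geq r\delta$. Therefore $Z\geq Y\to\infty$.

\smallskip

Steps 1 and 2 contradict Lemma \ref{lem.escape}, and the proof is complete.
\end{proof}

\end{document}
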